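\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{defn}{Definition}

\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{{\cal W}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cF}{{\cal F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Flux}{\operatorname{Flux}}
\newcommand{\Eq}[1]{(\ref{#1})}
\newcommand{\Th}[1]{Thm.~\ref{#1}}
\newcommand{\Lem}[1]{Lem.~\ref{#1}}
\newcommand{\Pro}[1]{Prop.~\ref{#1}}

\begin{document}

\title{Exponentially Small Flux and the Homology of Heteroclinic Curves in Volume-Preserving Maps}
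\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Melnikov theorem for analytic volume-preserving maps that remains valid as the hyperbolicity $h$ of the invariant tori tends to zero. The perturbation may be as large as a power of $h$, and the rotation vector is arbitrary. The true splitting is given by an invariant function that agrees with the Melnikov function, harmonic by harmonic, up to exponentially weighted errors. For the three-dimensional map of Lomel\'{\i} and Meiss we obtain asymptotic formulas for the lobe volume and infinite cascades of bifurcations in homology. We determine which bifurcations of their polynomial model lie in a valley of the flux, and we find a sharp threshold past which the Melnikov function predicts the wrong homology.
\subsection*{AMS classification scheme numbers:}
34C37, 37C29, 37D10, 37J40
\end{abstract}

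\section{Introduction}

A particle advected by a time-periodic incompressible flow follows an orbit of a volume-preserving map. Its escape from a nearly invariant region is controlled by the lobes that open between codimension-one stable and unstable manifolds \cite{MMP84,MacKay94}. In three dimensions the manifolds cross along curves, so one wants to know both the volume of the lobes and the topology of these curves.

Lomel\'{\i} and Meiss \cite{LM03}, extending their work on fixed points \cite{LM00}, treated both questions for a saddle connection between invariant circles. They showed that nondegenerate zeros of a Melnikov function continue to transversal intersections, and that this function is the density of the first-order flux. In an integrable example they computed the homology classes of its zero curves numerically, and saw three of them. They also saw that the flux is small where the class changes, and asked whether this is a general phenomenon. The Melnikov function was later defined canonically, for arbitrary normally hyperbolic manifolds, in \cite{LMR08}. It was analyzed for a spherical connection between fixed points in \cite{LR08}, and an exact formula for the lobe volume was given in \cite{LM09}.

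The perturbative results in these papers hold for a fixed unperturbed map as the perturbation size $\veps$ tends to zero. If the Lyapunov exponent $h$ of the circles is also small, the Melnikov function is typically exponentially small in $h$. A remainder of order $\veps^2$ then tells us nothing unless $\veps$ is exponentially small too.

For Hamiltonian systems this difficulty is well understood. Lazutkin's remedy is to measure the splitting by a periodic function that is analytic in a complex strip \cite{Lazutkin84,Gelfreich99}. It has been used to justify the Melnikov prediction for perturbed integrable area-preserving maps \cite{DR98}, and to go beyond it \cite{MSS11}. With several fast frequencies the dominant harmonic follows a continued fraction expansion \cite{DGJS97,DGG16,FSV18}; the asymptotic theorems of \cite{DGJS97,DGG16} require special Diophantine frequencies. One slow and one fast frequency can be handled without such a condition \cite{Gulkanov26}. In the volume-preserving setting there is an asymptotic formula for the flows that unfold a Hopf-zero singularity \cite{BCS18}, and a method for detecting changes of dominant harmonic for manifolds of fixed points of maps \cite{MV26}. We know of no earlier asymptotic theorem for the exponentially small lobes between invariant circles of a volume-preserving map.

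In this paper we prove one, in any dimension and for every rotation vector (\Th{thm:main} and \Pro{pro:flux}). The plan is that of Lazutkin, in the form given to it by Sauzin \cite{Sauzin01} and used in \cite{BCS18}: the difference of two invariant graphs solves a linear equation, which is then straightened. We solve the resulting difference equations with an operator that acts only along the connection. Thus no small divisors appear, and a single construction serves for every width of analyticity in the angles.

We then apply the theorem to the map of \cite{LM03}. All of the conclusions concern the true manifolds. For one analytic perturbation with $\veps\le h^{10}$, the homology class is the shortest vector of an explicit lattice, and the flux is governed by its length. Every rational rotation number produces its own class, and every irrational one produces infinitely many bifurcations as $h\to0$ (\Th{thm:lattice}, Cor.~\ref{cor:cascade}).

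For polynomial perturbations we derive the classes that were seen in \cite{LM03}, and we answer the question posed there (\Th{thm:poly}). As the rotation number varies, the flux has a valley at a bifurcation from class $(m_1,n_1)$ to class $(m_2,n_2)$ precisely when the rotation number lies between $n_1/m_1$ and $n_2/m_2$. This holds in the examples of \cite{LM03}, but it fails for a cubic shear. These results need $\veps\le e^{-\kappa/h}$ with $\kappa$ above an explicit threshold. We show that the threshold is sharp at rotation number $\frac14$. Beyond it the curves have class $(4,1)$, which the Melnikov function never predicts, and the flux is asymptotic to $\veps^2/960$ (\Th{thm:second}).

\section{Basic definitions and properties}

Let $f_0$ be a volume-preserving map in dimension $d+2$ with a codimension-one saddle connection $\W$ between two invariant $d$-tori. As in \cite{LM03}, suppose that $\W$ has coordinates $\xi=(t,\theta)\in\R\times\T^d$, $\T=\R/2\pi\Z$, in which $f_0$ is a translation,
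\[
   T(t,\theta)=(t+h,\theta+\tau)\;.
\]
Choose a transverse coordinate $I$ so that $\W=\{I=0\}$ and the volume form is $dI\wedge dt\wedge d\theta$. Then $f_0$ changes $I$ only at second order; in other words, $dI$ is an adapted one-form. We consider the case in which $\W$ approaches the tori like $e^{-|t|}$, and we put
\[
   E=e^{-|\re t|}\;,\qquad V=|I|/E^2 \;.
\]
We use the maximum norm for angles, and $|m|=\sum|m_i|$ for $m\in\Z^d$. Fix constants $C_0\ge1$ and $0<\eta\le1$.

\begin{defn}[Admissible family]
Let $\rho\ge0$ and $C_0^{-1}\le b\le C_0$. A family $f_\mu$ of volume-preserving diffeomorphisms is $(b,\rho)$-admissible if
\[
   f_\mu^{\pm1}(t,\theta,I)=(t\pm h+\phi_1^\pm,\;\theta\pm\tau+\phi_2^\pm,\;I+\phi_3^\pm)\;,
\]
where the $\phi_j^\pm$ extend holomorphically in $(t,\theta,I,\mu)$ to
\begin{equation}\label{eq:domain}
   |\im t|<b+5h+\eta|\re t|\;,\quad |\im\theta|<\rho+5h\;,\quad V<h^2\;,\quad |\mu|<h^3\;,
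\end{equation}
and there satisfy
\begin{equation}\label{eq:adm}
\begin{gathered}
   |\phi_1^\pm|\le C_0(V+|\mu|)\;,\qquad |\phi_2^\pm|\le C_0(V+|\mu|)E\;,\\
   |\phi_3^\pm|\le C_0(V^2+|\mu|)E^2\;.
\end{gathered}
\end{equation}
\end{defn}

The terms in $V$ describe the nonlinearity of $f_0$. Those in $\mu$ describe a perturbation that vanishes on the tori, as is assumed in \cite{LM03}. Throughout, $h$ is small, and $c$, $C$ are positive constants. These constants, the bound on $h$, and the constants in $O(\cdot)$ depend only on $C_0$, $\eta$ and $d$, and in \S\ref{sec:examples} on the data that are declared to be fixed. In particular they do not depend on $\tau$ or $\rho$. We write
\[
   \sigma=|\mu|/h^3\;,
\]
and assume that $\sigma<c$ for a small enough $c$.

\subsection{Fixed points and difference equations}

Our first tool is an elementary case of the Earle--Hamilton theorem \cite{EH70}.

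\begin{lem}\label{lem:fixed}
Consider a Banach space of holomorphic functions with a weighted supremum norm. Suppose that $\cG$ maps the open ball of radius $R$ into the ball of radius $R/8$, and that each value $\cG(J)(\xi)$ is holomorphic in $J$ along complex lines. Then $\cG$ has a unique fixed point, and it is the limit of $\cG^k(0)$.
\end{lem}

\begin{proof}
By Cauchy's estimate, $\cG$ has Lipschitz constant at most $\frac14$ on the ball of radius $R/2$.
\end{proof}

Since the convergence is uniform, the fixed point inherits from $\cG$ both reality and holomorphic dependence on parameters.

The second tool inverts the difference operator of $T$. Let
\[
   D=\{|\re t|<h,\ |\im t|<b,\ |\im\theta|<\rho+h\}\;,\qquad D^-=D\cap\{\re t<0\}\;.
\]

\begin{lem}\label{lem:difference}
There is a linear operator $\cS$, from bounded holomorphic functions on $D^-$ to bounded holomorphic functions on $D$, such that $\|\cS\|\le C/h$ and
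\[
   (\cS g)\circ T-\cS g=g \quad\mbox{on } D^-\;.
\]
It preserves reality and commutes with restriction to smaller $\rho$.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth real function of $\re t$ that equals $0$ for $\re t\le-2h/3$ and $1$ for $\re t\ge-h/3$, with $|\chi'|\le C/h$. Define $u_0=(\chi-1)g$ on $D^-$ and $u_0=(\chi g)\circ T^{-1}$ on $TD^-$. Both expressions vanish for $|\re t|\le h/3$. Hence $u_0$ is smooth on $D$, and $u_0\circ T-u_0=g$ on $D^-$.

The derivative $\partial u_0/\partial\bar t$ equals $\chi'g/2$ on $D^-$, and equals the translate of this function on $TD^-$. It therefore extends to a smooth $T$-invariant function $\psi$ on the strip $|\im t|<b$, with $|\psi|\le C\|g\|/h$. Set
\[
   v(t,\theta)=\frac1\pi\iint_{|\im s|<b}\psi(s,\theta)\,\frac{e^{-(t-s)^2}}{t-s}\,d\re s\,d\im s\;.
\]
The kernel is integrable on the strip, so $|v|\le C\|g\|/h$. It is a fundamental solution of $\partial/\partial\bar t$, so $\partial v/\partial\bar t=\psi$. Moreover $v$ is holomorphic in $\theta$, and it is $T$-invariant because it is a convolution in $t$. Take $\cS g=u_0-v$. The last two assertions can be read from the formulas.
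\end{proof}

\subsection{Invariant manifolds}

We construct the stable manifold over the domain
\[
   \Sigma=\{\re t>-3h,\ |\im t|<b+5h+\eta\re t,\ |\im\theta|<\rho+h(5-e^{-\re t})\}\;,
\]
and the unstable manifold over $-\Sigma$.

\begin{pro}\label{pro:graphs}
An admissible family has an $f_\mu$-invariant graph $I=I^s(\xi)$ over $\Sigma$ and an $f_\mu^{-1}$-invariant graph $I=I^u(\xi)$ over $-\Sigma$. These are holomorphic in $(\xi,\mu)$, are real for real arguments, and satisfy $|I^{s,u}|\le C\sigma h^2E^2$.
\end{pro}

\begin{proof}
Give holomorphic functions on $\Sigma$ the norm $\|J\|=\sup|J|/E^2$, and let $\|J\|<R=h^2/(4C_0)$. For $\xi_0\in\Sigma$ define $\xi_{k+1}$ to be the $\xi$-component of $f_\mu(\xi_k,J(\xi_k))$. By \Eq{eq:adm}, on the graph of $J$ we have $|\phi_1^+|\le h^2/2$ and $|\phi_2^+|\le\frac12h^2e^{-\re t}$. At each step $\re t$ grows by at least $3h/4$. The bounds on $|\im t|$ and $|\im\theta|$ that define $\Sigma$ therefore grow by at least $3\eta h/4$ and $\frac12h^2e^{-\re t}$, respectively. Hence the orbit stays in $\Sigma$, and $\sum_kE(\xi_k)^2\le CE(\xi_0)^2/h$. It follows that
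\begin{equation}\label{eq:LP}
   \cG(J)(\xi_0)=-\sum_{k\ge0}\phi_3^+(\xi_k,J(\xi_k))
\end{equation}
satisfies $\|\cG(J)\|\le C(\|J\|^2+|\mu|)/h\le R/8$. By \Lem{lem:fixed} there is a fixed point $I^s$. The same inequality then gives $\|I^s\|\le C|\mu|/h$. Finally, \Eq{eq:LP} implies $I^s(\xi_1)=I^s(\xi_0)+\phi_3^+(\xi_0,I^s(\xi_0))$, which is invariance. For $I^u$ use $f_\mu^{-1}$.
\end{proof}

Orbits on these graphs converge to the tori. When the tori are normally hyperbolic, as they are in \S\ref{sec:examples}, the real graphs are thus the branches of the stable and unstable manifolds that continue $\W$. The zeros of
\[
   \Delta=I^u-I^s
\]
are the primary heteroclinic points.

\section{Melnikov Function}

Let $X=(\partial_\mu f_\mu)\circ f_0^{-1}$, at $\mu=0$, be the perturbation vector field, and let $X^I$ be its $I$-component on $\W$. The Melnikov function of \cite{LM03}, for the adapted form $dI$, is
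\[
   M=\sum_{k\in\Z}X^I\circ T^k\;.
\]
It is $T$-invariant. Any such function has a Fourier series in the harmonics
\[
   e^{i(m\cdot\theta+\omega_{mn}t)}\;,\qquad \omega_{mn}=\frac{2\pi n-m\cdot\tau}{h}\;,\qquad (m,n)\in\Z^d\times\Z\;.
\]
The coefficients are averages over the fundamental domain $\cP=[-\frac h2,\frac h2]\times\T^d$. If $X^I=\sum X_m(t)e^{im\cdot\theta}$, then unfolding the sum over $k$ gives
\begin{equation}\label{eq:Mmn}
   M_{mn}=\frac1h\int_\R X_m(t)\,e^{-i\omega_{mn}t}\,dt\;.
\end{equation}

The function $\Delta$ is not $T$-invariant. Our main result is that it becomes invariant after a small change of variables and of scale.

\begin{thm}\label{thm:main}
Let $f_\mu$ be $(b,\rho)$-admissible, with any $\tau\in\R^d$, and let $|\mu|<ch^3$. There are a holomorphic map $K$ and a holomorphic function $u$ on $D$, and a $T$-invariant holomorphic function $\Theta$ on $\{|\im t|<b,\ |\im\theta|<\rho+h\}$, such that
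\begin{equation}\label{eq:factor}
   \Delta\circ K=e^u\,\Theta\;,\qquad |K-id|\le C\sigma h\;,\qquad |u|\le C\sigma \qquad\mbox{on } D\;.
\end{equation}
The map $K$ conjugates $T$ to the dynamics on the stable graph. For all $(m,n)$,
\begin{align}
   |\Theta_{mn}|&\le C\sigma h^2\,e^{-\rho|m|-b|\omega_{mn}|}\;,\label{eq:upper}\\
   |\Theta_{mn}-\mu M_{mn}|&\le C\sigma^2h^2\,e^{-\rho|m|-b|\omega_{mn}|}\;.\label{eq:remainder}
\end{align}
The functions $K$, $u$ and $\Theta$ are holomorphic in $\mu$ and real for real arguments. If a map belongs to admissible families for two values of $\rho$, with the same $b$, then the two constructions agree on their common domain.
\end{thm}

\begin{proof}
Both graphs are defined on
\[
   \{|\re t|<3h,\ |\im t|<b+2h,\ |\im\theta|<\rho+3h\}\;.
\]
We will only use them at distance at least $h$ from the boundary of this set, where Cauchy's estimate gives $\nabla I^{s,u}=O(\sigma h)$. Let $U$ be the $h/4$-neighborhood of $D^-$, and let $F(\xi)$ be the $\xi$-component of $f_\mu(\xi,I^s(\xi))$. By \Eq{eq:adm} and \Pro{pro:graphs}, $F-T=O(\sigma h^2)$ on $U$.

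We first derive a linear equation for $\Delta$. Fix $\xi\in U$ and put $\xi'=F(\xi)$. Write $f_\mu^{-1}(\xi',I)=(\bar\xi(I),\bar I(I))$, and define $H(I)=\bar I(I)-I^u(\bar\xi(I))$. Invariance of the unstable graph gives $H(I^u(\xi'))=0$. The identity $f_\mu^{-1}\circ f_\mu=id$, which holds on the complex stable graph by analytic continuation, gives $H(I^s(\xi'))=-\Delta(\xi)$. Therefore
\begin{equation}\label{eq:linear}
   \Delta=\lambda\cdot(\Delta\circ F)\;,\qquad
   \lambda(\xi)=\int_0^1H'\big(I^s(\xi')+s\Delta(\xi')\big)\,ds\;.
\end{equation}
Cauchy's estimate on discs of radius $h^2/2$ in $I$ shows that $\partial_I\phi_3^-=O(h^2+\sigma h)$ and $\partial_I\phi_{1,2}^-=O(1)$. Hence $\lambda=1+O(h^2+\sigma h)$. When $\mu=0$ the graphs vanish and $\phi_3^-=O(I^2)$, so that $\lambda=1$.

Next we straighten $F$. The map
\[
   k\mapsto\cS\big((F-T)\circ(id+k)\big)
\]
takes the ball of radius $h/4$ in the bounded holomorphic functions on $D$ into the ball of radius $C\sigma h$. By \Lem{lem:fixed} it has a fixed point $k$. Then $K=id+k$ satisfies $F\circ K=K\circ T$ on $D^-$.

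Now set $u=-\cS(\log\lambda\circ K)$. This function is $O(h+\sigma)$ and vanishes at $\mu=0$, so $|u|\le C\sigma$ by the Schwarz lemma. By \Eq{eq:linear}, the function $\Theta=e^{-u}\Delta\circ K$ satisfies $\Theta\circ T=\Theta$ on $D^-$. It therefore extends to the whole strip, and $|\Theta|\le C\sigma h^2$ there.

It remains to identify the first-order term. At $\mu=0$ we have $\Delta=0$, $K=id$ and $u=0$, so $\partial_\mu\Theta=\partial_\mu\Delta$. Also at $\mu=0$ and $I=0$, the derivatives of $\phi_3^\pm$ in $\xi$ and $I$ vanish, while $\partial_\mu\phi_3^+=X^I\circ T$ and $\partial_\mu\phi_3^-=-X^I$. Differentiating \Eq{eq:LP} and its unstable counterpart gives
\begin{equation}\label{eq:first}
   \partial_\mu I^s=-\sum_{k\ge1}X^I\circ T^k\;,\qquad
   \partial_\mu I^u=\sum_{k\le0}X^I\circ T^k\;.
\end{equation}
Thus $\partial_\mu\Theta=M$. Since $\Theta$ is $O(h^2)$ on the disc $|\mu|<ch^3$, the Schwarz lemma gives $|\Theta-\mu M|\le C\sigma^2h^2$ on the complex strip.

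The average of a $T$-invariant holomorphic function is unchanged by an imaginary translation. Translating $t$ and $\theta$ toward the edges of the strip in the formula for the Fourier coefficients yields \Eq{eq:upper} and \Eq{eq:remainder}. The last assertion holds because the iterations that define $I^{s,u}$ and $k$, and the operator $\cS$, commute with restriction in $\rho$.
\end{proof}

\section{Flux}

In this section all variables are real, $f=f_\mu$, and $\|\cdot\|$ is the supremum over real points.

\subsection{Lobes}

Following \cite{LM09}, we close the gap between the manifolds with a cap. Let $Q$ be the part of $\{t=-h/2\}$ between the two graphs. The caps $Q$ and $f(Q)$ cut a compact piece from the region between the graphs. The parts $L^+$ and $L^-$ of this piece on which $\Delta>0$ and $\Delta<0$ are the lobes.

\begin{defn}[Geometric and net flux]
The geometric flux and the net flux of $f$ are
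\[
   \Flux=\tfrac12(\Vol L^++\Vol L^-)\;,\qquad N=\int_{f(\W)}I\,dt\wedge d\theta\;.
\]
\end{defn}

Thus $N$ is the signed volume between $\W$ and its image. It can be found without knowing the perturbed manifolds.

\begin{pro}\label{pro:flux}
Under the hypotheses of \Th{thm:main}, $\Vol L^+-\Vol L^-=N$, and
\begin{equation}\label{eq:lobe}
   \Vol L^\pm=\int_\cP\max(\pm\Theta,0)\,dt\,d\theta+O(\sigma h\|\Theta\|)\;.
\end{equation}
In particular, if $N=0$ then
\begin{equation}\label{eq:mean}
   |\Theta_{00}|\le C\sigma\|\Theta-\Theta_{00}\|\;.
\end{equation}
\end{pro}

\begin{proof}
Let $B$ be the oriented barrier made of the unstable graph for $t\le-h/2$, the cap $Q$, and the stable graph for $t\ge-h/2$. The form $\vartheta=I\,dt\wedge d\theta$ is a primitive of the volume form, and it vanishes on $\W$. The signed volume between $\W$ and $B$ is preserved by $f$, so Stokes's theorem gives
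\[
   \int_{f(B)}\vartheta-\int_{f(\W)}\vartheta=\int_B\vartheta\;.
\]
There is no contribution from $t=\pm\infty$, since $I=O(E^2)$ on all of these surfaces. By invariance of the graphs, $f(B)-B$ is the oriented boundary of $L^+-L^-$. This proves the first claim.

The image $f(Q)$ lies in $|t-h/2|\le C\sigma h^2$. For $|t|\le3h/4$, Cauchy's estimate gives $DK=id+O(\sigma)$, and \Eq{eq:factor} shows that $|\Delta|\le C\|\Theta\|$ on the image of this set. Hence $\Vol L^\pm=\int_\cP\max(\pm\Delta,0)+O(\sigma h^2\|\Theta\|)$. The substitution $K$ moves the boundary of $\cP$ by $O(\sigma h)$ and has Jacobian $1+O(\sigma)$, so \Eq{eq:factor} gives \Eq{eq:lobe}. Subtracting the two cases of \Eq{eq:lobe} gives $|\Theta_{00}|\le C\sigma\|\Theta\|$ when $N=0$, and \Eq{eq:mean} follows since $\sigma$ is small.
\end{proof}

\subsection{Homology}

From now on $d=1$. The map $K$ identifies the torus $(\R\times\T)/T$ with a fundamental annulus of the stable manifold whose boundaries are glued by the dynamics. As in \cite{LM03}, a closed curve on this torus has class $(m,n)$ if it crosses the annulus $m$ times while falling $n$ turns behind the rotation. The level curves of $m\theta+\omega_{mn}t$ have class $(m,n)/\gcd(m,n)$.

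\begin{lem}\label{lem:harmonic}
Suppose that $\Theta=Y(\cos\psi+R)$, where $Y>0$ is constant and $\psi=m\theta+\omega_{mn}t+const$. Suppose also that $R^2+(\partial R)^2<1$ for a constant vector field $\partial$ with $\partial\psi=1$. Then the primary intersections are transversal and form $2\gcd(m,n)$ curves of class $(m,n)/\gcd(m,n)$. Moreover
\[
   \Flux=2hY\,\big(1+O(\|R\|+\sigma)\big)\;.
\]
\end{lem}

\begin{proof}
Let $0\le s\le1$. If $\cos\psi+sR$ and its derivative along $\partial$ vanished together, then $1=s^2(R^2+(\partial R)^2)$, which is impossible. So the zero sets are regular for all $s$, and hence isotopic. By \Eq{eq:factor}, regular zeros of $\Theta$ are transversal intersections. The flux follows from \Eq{eq:lobe}.
\end{proof}

\section{Examples}\label{sec:examples}

We now turn to the integrable map of \cite{LM03}. Let $x+iy=\sqrt{2r}\,e^{i\theta}$ and $w=r-1$. The map is
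\[
   f_0(z,\theta,w)=\big(g(z)+w,\ \theta+\tau,\ g^{-1}(g(z)+w)-z\big)\;,
\]
where $g$ is the circle map defined by
\[
   \tan\pi g(z)=\frac{(\nu+1)\tan\pi z+\nu-1}{(\nu-1)\tan\pi z+\nu+1}\;,\qquad \nu=e^{-h}\;,
\]
with fixed points $\pm\frac14$. The circles $\{z=\pm\frac14,\ w=0\}$ are joined by the connection $\W=\{|z|<\frac14,\ w=0\}$. Their rotation number is $\alpha=\tau/2\pi$.

Let $\gd t=2\arctan\tanh(t/2)$ be the Gudermannian. Then $\zeta(t)=-\gd t/2\pi$ satisfies $g(\zeta(t))=\zeta(t+h)$, and the coordinates of \S2 are
\[
   z=\zeta(t)\;,\qquad I=-\zeta'(t)\,w=\frac{w}{2\pi\cosh t}\;.
\]
We perturb by composition, $f_\veps=P_\veps\circ f_0$.

\begin{pro}\label{pro:admissible}
Suppose that $P_\veps$ preserves volume and fixes both circles pointwise. Suppose that, in the coordinates $(z,\theta,w)$, the maps $P_\veps^{\pm1}-id$ are holomorphic and bounded by $\Lambda|\veps|$ on
\begin{gather*}
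   |\re z|<1\;,\qquad |\im z|<1+\tfrac1{2\pi}\log\tfrac1h\;,\qquad |w|<\tfrac12\;,\\
   |\im\theta|<\rho+5h\;,\qquad |\veps|<h^4/\Lambda\;.
\end{gather*}
Then $f_\veps$ is $(b,\rho)$-admissible with $b=\frac\pi2-15h$, $\mu=\Lambda\veps/h$, $\eta=1$, and an absolute constant $C_0$. For real $\veps$ the circles are normally hyperbolic.
\end{pro}

\begin{proof}
The function $\zeta$ is holomorphic off the rays $\pm i[\frac\pi2,\infty)$, and each $t$ in \Eq{eq:domain} is at distance at least $7h$ from them. For $|s-t|\le3h$ we therefore have
\[
   ch/E\le|\cosh s|\le C/E\;,\qquad |\sinh s|\le C/E\;,
\]
and $|\cosh s|$ is comparable to $|\cosh t|$. The formula $\zeta(s)=-\frac14+\frac1\pi\arctan e^{-s}$ and the oddness of $\zeta$ show that $|\re\zeta(s)|\le\frac12$ and $|\im\zeta(s)|\le\frac1{2\pi}\log\frac1h$. They also show that $\zeta(s)$ is within $CE$ of $\mp\frac14$ when $\pm\re t\ge1$.

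Consider $f_0$, for $V\le Ch^2$. The new value of $t$ is $t+h+v$, where $\zeta(t+h+v)=\zeta(t+h)+w$. Since $w/\zeta'(t+h)=O(VE^2|\cosh t|^2)$ and $\zeta''/\zeta'=-\tanh$, we get
\[
   v=\frac{w}{\zeta'(t+h)}\,(1+O(V))=O(V)\;,\qquad |v|\sup|\tanh s|=O(V)\;.
\]
The new value of $w$ is $\zeta(t+v)-\zeta(t)=\zeta'(t)v(1+O(V))$. Multiplying by $-\zeta'(t+h+v)$ shows that the new value of $I$ is $I(1+O(V))$. This is \Eq{eq:adm} for $f_0$. The same bounds hold for $f_0^{-1}$, because $(z,\theta,w)\mapsto(-z,-\theta,w)$ is a reversor.

Now let $p=P_\veps^{\pm1}-id$. It vanishes on the circles, and $|w|\le CVE$, so Cauchy's estimate gives $|p|\le C\Lambda|\veps|E$. Thus $P_\veps^{\pm1}$ changes $t$ by $O(\Lambda|\veps|)$, $\theta$ by $O(\Lambda|\veps|E)$, and $I$ by $O(\Lambda|\veps|E^2/h)$. Composing the maps gives \Eq{eq:adm}.

In the coordinates $(z,w/h)$, the normal derivative of $f_0$ on either circle has eigenvalues $e^{\pm h}$, and the angle between its eigenvectors is bounded below. The perturbation changes this matrix by $O(h^3)$, so the invariant cones persist. The dynamics on the circles is still a rotation. This gives normal hyperbolicity.
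\end{proof}

In what follows $M$ is normalized with respect to $\veps$, so that $\mu M$ becomes $\veps M$. All of our examples have $N=0$. This has to be checked, since it does not follow from fixing the circles. For instance, the flow of the Hamiltonian $(1-w^2)(z/16-z^3/3)$ in the $(z,w)$ plane fixes both circles and has a Melnikov function of one sign.

\subsection{A cascade of bifurcations}

Our first perturbation contains every harmonic:
\begin{equation}\label{eq:full}
   P_\veps(z,\theta,w)=\Big(z,\ \theta,\ w+\veps\cos(2\pi z)\sum_{m\ne0}e^{-2|m|+im\theta}\Big)\;.
\end{equation}
It is the flow of a Hamiltonian in each horizontal plane, so it can be cut off away from $\W$ to give a volume-preserving map of $\R^3$. The sum has zero mean, so $N=0$.

For $k=(m,n)\in\Z^2$ define the norm
\[
   |k|_h=2|m|+\frac{\pi^2}{h}|m\alpha-n|=2|m|+\frac\pi2|\omega_{mn}|\;.
\]
Let $k_1$ be a shortest nonzero vector and $L_1$ its length. Let $L_2$ be the least length of a vector that is not a multiple of $k_1$.

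\begin{thm}\label{thm:lattice}
For the perturbation \Eq{eq:full}, all small $h$, all $\alpha\in\R$, and $0<\veps\le h^{10}$,
\[
   c\,\veps\,e^{-L_1}\le\Flux\le C\veps\,h^{-3/2}e^{-L_1}\;.
\]
If $L_2-L_1\ge3\log\frac1h$, then the primary intersections are transversal and form exactly two curves of class $k_1=(m,n)$, and
\[
   \Flux=2\veps\,e^{-2|m|}\frac{\omega_{mn}}{\sinh(\pi\omega_{mn}/2)}\,\big(1+O(h+e^{-L_1})\big)\;.
\]
\end{thm}

\begin{proof}
Since $\cos2\pi\zeta(t)=1/\cosh t$, \Eq{eq:Mmn} gives $M_{0n}=0$ and
\[
   M_k=\frac{e^{-2|m|}\,\omega_k}{2h\sinh(\pi\omega_k/2)}\;,\qquad m\ne0\;.
\]
This is comparable to $h^{-1}(1+|\omega_k|)e^{-|k|_h}$. \Pro{pro:admissible} applies with $\rho=2-6h$ and $\Lambda=C/h^2$. Hence $\sigma\le C\veps/h^6\le Ch^4$, and \Eq{eq:remainder} becomes
\begin{equation}\label{eq:err}
   |\Theta_k-\veps M_k|\le C\veps\,e^{-(1-10h)|k|_h}\;.
\end{equation}

The points $(2m,\pi^2(m\alpha-n)/h)$ form a lattice of covolume $2\pi^2/h$, and $|k|_h$ is their $\ell^1$ norm. Minkowski's convex body theorem \cite{HW} gives $L_1\le2\pi/\sqrt h$. In particular $k_1$ has $m\ne0$, and $L_1\ge2$. There are consequently at most $CL^2$ vectors of length at most $L$. For $2\le L\le C/\sqrt h$ and $j\le2$ it follows that
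\begin{equation}\label{eq:tail}
   \sum_{|k|_h\ge L}|k|_h^{\,j}\,e^{-(1-10h)|k|_h}\le CL^{j+2}e^{-L}\;.
\end{equation}
Together with \Eq{eq:mean}, this yields $\|\Theta\|\le C\veps h^{-5/2}e^{-L_1}$. On the other hand, $\int_\cP|\Theta|\ge2\pi h|\Theta_{k_1}|\ge c\,\veps e^{-L_1}$. The two bounds on the flux now follow from \Eq{eq:lobe}.

For the second part we use \Lem{lem:harmonic} with $Y=2\veps M_{k_1}$ and $\partial=m^{-1}\partial_\theta$. Three kinds of terms contribute only $O(h)$ to $R$ and $\partial R$. These are the harmonics off the line $\Z k_1$, by \Eq{eq:tail} with $L=L_1+3\log\frac1h$; the errors \Eq{eq:err} on this line; and the mean, by \Eq{eq:mean}.

What remains is $\sum_{j\ge2}(M_{jk_1}/M_{k_1})\cos j\psi$. Since $\omega/\sinh(\pi\omega/2)$ decreases with $|\omega|$, this sum and its derivative are bounded by $\sum_{j\ge2}je^{-2(j-1)}<0.34$. So the lemma applies, and $k_1$ is primitive because it is shortest. Finally $M_{jk_1}/M_{k_1}\le je^{-(j-1)L_1}$, so $\|R\|=O(h+e^{-L_1})$.
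\end{proof}

\begin{cor}\label{cor:cascade}
Take the perturbation \Eq{eq:full} with $0<\veps\le h^{10}$. If $\alpha=n/m$ in lowest terms, then the heteroclinic curves have class $(m,n)$ for all small $h$. If $\alpha$ is irrational, then they take infinitely many different classes as $h\to0$.
\end{cor}

\begin{proof}
In the rational case $|(m,n)|_h=2m$, while every independent vector has length at least $\pi^2/(mh)$.

In the irrational case, Hurwitz's theorem \cite{HW} gives infinitely many coprime pairs $k=(m,n)$ with $m>0$ and $m|m\alpha-n|<1/\sqrt5$. For each one choose $h=\pi^2|m\alpha-n|/2m$. Both coordinates of the corresponding lattice point have modulus $2m$. If $k'$ is independent of $k$, then bounding their determinant gives
\[
   2m|k'|_h\ge\frac{2\pi^2}{h}>4\sqrt5\,m^2\;,
\]
that is, $|k'|_h>\frac{\sqrt5}{2}|k|_h$. Hence $k_1=k$. Since $L_2^2\ge L_1L_2\ge2\pi^2/h$, we also have $L_2-L_1\ge c/\sqrt h$, and \Th{thm:lattice} applies.
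\end{proof}

\subsection{Polynomial perturbations}

Now let $P_\veps$ be a fixed finite composition of shears $id+\veps P_j$. Each $P_j$ is a polynomial vector field that vanishes on the two circles, points along one Cartesian axis, and does not depend on that coordinate. Let $q-1\ge1$ bound their degrees in $(x,y)$. We require the vertical shears to vanish on $r=1$. We also suppose that the radial component of $\sum P_j$ on $\W$ has the form
\[
   a(z)A(\theta)\;,\qquad a(z)=\tfrac1{16}-z^2\;,\qquad A=\sum_{|m|\le q} A_me^{im\theta}\not\equiv0\;.
\]
The signed volume between $\W$ and its image is additive under composition of these shears. It is zero for a horizontal shear, which preserves area in each horizontal plane, and for a vertical one, which fixes $\W$. Thus $N=0$, and in particular $A_0=0$.

The freedom to choose $\rho$ in \Th{thm:main} now controls every order in $\veps$.

\begin{lem}\label{lem:orders}
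For $|\veps|\le h^6$ we have $\Theta=\sum_{j\ge1}\veps^j\Theta^{(j)}$, where $\Theta^{(1)}=M$,
\[
   \Theta^{(j)}_{mn}=0\quad\mbox{if } |m|>qj\;,\qquad\mbox{and}\qquad |\Theta^{(j)}_{mn}|\le h^{-6j}e^{-b|\omega_{mn}|}\;.
\]
\end{lem}

\begin{proof}
On the domain of \Pro{pro:admissible}, $|x\pm iy|$ lies between $ce^{-\rho}$ and $Ce^{\rho}$, and $|z|\le C\log\frac1h$. Each shear, and each inverse $id-\veps P_j$, changes $z$ and $\log(x\pm iy)$ by $O(|\veps|e^{q\rho}\log^C\frac1h)$. These quantities determine $r$ and $\theta$, so we may take $\Lambda=e^{q\rho}/h$ for every $\rho\ge0$.

By \Eq{eq:upper}, $|\Theta_{mn}|\le e^{-\rho|m|-b|\omega_{mn}|}$ on the disc $|\veps|\le h^6e^{-q\rho}$. Cauchy's estimate gives
\[
   |\Theta^{(j)}_{mn}|\le h^{-6j}e^{(qj-|m|)\rho}\,e^{-b|\omega_{mn}|}\;.
\]
The left side does not depend on $\rho$. Let $\rho\to\infty$ for the first claim, and put $\rho=0$ for the second.
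\end{proof}

By \Eq{eq:Mmn}, $M_{mn}=A_m\hat G(\omega_{mn})/h$, where
\[
   G(t)=\frac{a(\zeta(t))}{2\pi\cosh t}\;,\qquad \hat G(\omega)=\int_\R G(t)e^{-i\omega t}\,dt\;.
\]
We need to know that $\hat G$ never vanishes.

\begin{lem}\label{lem:G}
Let $\ell(s)=\log\coth(s/2)$, and write $\ell(s)^3=\sum_{k\ge3}c_ke^{-ks}$. Then $c_k\ge0$ and
\[
   \hat G(\omega)=\frac{\omega}{12\pi^3\sinh(\pi\omega/2)}\sum_k\frac{kc_k}{k^2+\omega^2}>0\;.
\]
Consequently $\Gamma(\omega)=e^{\pi|\omega|/2}\hat G(\omega)$ lies between $c/(1+|\omega|)$ and $C(1+|\omega|)$, and $\Gamma'/\Gamma\to0$ as $|\omega|\to\infty$.
\end{lem}

\begin{proof}
We have $\ell(s)=2\sum_{j\ \rm odd}e^{-js}/j$, so $c_k\ge0$. Also $\sum c_k/k=\int_0^\infty\ell^3\,ds<\infty$.

Let $H=\frac{\pi^2}{4}\gd-\frac13\gd^3$, so that $H'=8\pi^3G$. For real $s$ and $0<\beta<\frac\pi2$, we have $\int_{-\beta}^{\beta}H'(s+iv)\,dv=2\im H(s+i\beta)$. Taking Fourier transforms in $s$,
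\[
   8\pi^3\,\hat G(\omega)\,\frac{\sinh\beta\omega}{\omega}=\int_\R\im H(s+i\beta)\,e^{-i\omega s}\,ds\;.
\]
As $\beta\to\frac\pi2$, $\gd(s+i\beta)\to\frac\pi2\operatorname{sgn}s+i\ell(|s|)$, and so $\im H\to\frac13\ell(|s|)^3$. The integrand is dominated by $C(1+|\log|s||^3)$ for $|s|\le1$, and by $Ce^{-|s|}$ elsewhere. Passing to the limit and integrating term by term gives the formula. The properties of $\Gamma$ follow, since the sum lies between $c/(1+\omega^2)$ and $C$, and its logarithmic derivative is at most $2/|\omega|$ in modulus.
\end{proof}

Let $S=\{m\ge1:A_m\ne0\}$, and define
\[
   \delta(\alpha)=\min_{m\in S,\ n\in\Z}|m\alpha-n|\;,\qquad
   \delta_j(\alpha)=\min_{1\le m\le qj,\ n\in\Z}|m\alpha-n|\;,
\]
\[
   \kappa_*(\alpha)=\pi^2\sup_{j\ge2}\frac{\delta(\alpha)-\delta_j(\alpha)}{j-1}\;.
\]
The function $\kappa_*$ is continuous, and $0\le\kappa_*\le\pi^2\delta$.

\begin{thm}\label{thm:poly}
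Fix $\alpha_0$ and $\kappa>\kappa_*(\alpha_0)$. The following hold as $h\to0$, uniformly for $0<\veps\le e^{-\kappa/h}$.
\begin{itemize}
\item[(a)] Suppose that $\delta(\alpha_0)$ is attained by exactly one pair $(m,n)$. Then for all $\alpha$ in a fixed neighborhood of $\alpha_0$, the primary intersections are transversal and form $2\gcd(m,n)$ curves of class $(m,n)/\gcd(m,n)$. Moreover
\[
   \Flux=4\veps\,|A_m|\,\hat G(\omega_{mn})\,(1+o(1))\;.
\]
\item[(b)] Suppose that $\delta_0=\delta(\alpha_0)>0$ is attained by exactly two pairs, $(m_1,n_1)$ and $(m_2,n_2)$. Put $\alpha=\alpha_0+hs/\pi^2$ and
\[
   p_j=m_j\operatorname{sgn}(m_j\alpha_0-n_j)\;,\qquad Y_j(s)=|A_{m_j}|e^{-p_js}\;.
\]
For each fixed $s$ with $Y_1\ne Y_2$, the curves are described as in (a) by the pair with the larger $Y_j$. Locally uniformly in $s$,
\[
   \frac{\Flux}{\veps\,\hat G(2\pi\delta_0/h)}\to\cF(s)=\frac1{2\pi}\int_{\T^2}|Y_1\cos\psi_1+Y_2\cos\psi_2|\,d\psi_1d\psi_2\;.
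\]
If $\alpha_0$ lies between $n_1/m_1$ and $n_2/m_2$, then $\cF$ has a unique minimum and tends to infinity as $s\to\pm\infty$. Otherwise $\cF$ is strictly monotone.
\end{itemize}
\end{thm}

\begin{proof}
Choose $\gamma>0$ so that $\kappa\ge\kappa_*(\alpha)+2\gamma$ near $\alpha_0$. Recall that $b|\omega_{mn}|=(\pi^2/h-30\pi)|m\alpha-n|$. By \Lem{lem:orders}, the nonconstant part of $\veps^j\Theta^{(j)}$ has $C^1$ norm at most
\[
   Cj^2h^{-1}(\veps/h^6)^j\,e^{-\pi^2\delta_j/h}\;.
\]
The definition of $\kappa_*$ gives $(j-1)\kappa+\pi^2\delta_j\ge\pi^2\delta+2\gamma(j-1)$. Sum over $j\ge2$, and bound the mean by \Eq{eq:mean}, where $\sigma=\veps/h^5$ is exponentially small. We obtain
\[
   \|\Theta-\veps M\|_{C^1}\le\veps\,e^{-(\pi^2\delta+\gamma)/h}\;.
\]
By \Lem{lem:G}, $M_{mn}$ equals $e^{-\pi^2|m\alpha-n|/h}$ up to powers of $h$, when $m\in S$ and $|m\alpha-n|\le1$. Thus $\Theta$ is the sum of the minimizing harmonics of $\veps M$, up to a relative error that is exponentially small in $C^1$. Part (a) follows from \Lem{lem:harmonic}.

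In case (b) the two pairs are linearly independent, since they give the same nonzero value of $|m\alpha_0-n|$. For the same reason $p_1\ne p_2$, so $Y_1=Y_2$ at exactly one value of $s$. We have $\frac\pi2|\omega_{m_jn_j}|=\pi^2\delta_0/h+p_js$, and \Lem{lem:G} gives
\[
   \Theta=\frac{2\veps}{h}\,\hat G(2\pi\delta_0/h)\,\big(Y_1\cos\psi_1+Y_2\cos\psi_2+o(1)\big)\;,
\]
where $\psi_j=m_j(\theta-\tau t/h)+2\pi n_jt/h+const$. The map $(\psi_1,\psi_2)$ is a covering of tori, so \Eq{eq:lobe} gives the limit $\cF$. If $Y_1>Y_2$, apply \Lem{lem:harmonic} with the constant vector field for which $\partial\psi_1=1$ and $\partial\psi_2=0$. This field is bounded, and $R=(Y_2/Y_1)\cos\psi_2+o(1)$, $\partial R=o(1)$. The case $Y_2>Y_1$ is the same.

The integral that defines $\cF$ is a norm in $(Y_1,Y_2)$ and is even in each variable. It is therefore nondecreasing in each $Y_j\ge0$, and by homogeneity it increases strictly when both $Y_j$ do. If $p_1p_2>0$, then $\cF$ is strictly monotone. If $p_1p_2<0$, then $\cF$ is strictly convex, since each $Y_j$ is, and it is unbounded in both directions. The second case occurs exactly when $\alpha_0$ lies between the two fractions.
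\end{proof}

The first example of \cite{LM03} is $P_\veps=(id+\veps P_2)\circ(id+\veps P_1)$ with
\begin{equation}\label{eq:pert1}
   P_1=\big((1+y^2)a(z),0,0\big)\;,\qquad P_2=\big(0,xa(z),0\big)\;.
\end{equation}
Here $q=3$ and
\[
   A=\tfrac3{\sqrt2}\cos\theta+\sin2\theta-\tfrac1{\sqrt2}\cos3\theta\;.
\]
Since $\delta\le\frac14$, any $\kappa>\pi^2/4$ works for all $\alpha$. The class is $(1,0)$ for $0<\alpha<\frac14$, it is $(3,1)$ for $\frac14<\alpha<\frac25$, and it is $(2,1)$ for $\frac25<\alpha<\frac12$. Solving $Y_1=Y_2$ places the two bifurcations at
\[
   \alpha=\frac14+\frac{h\log3}{4\pi^2}+o(h)\;,\qquad \alpha=\frac25-\frac{h\log2}{10\pi^2}+o(h)\;.
\]
Both lie in valleys, because $\frac01<\frac14<\frac13$ and $\frac13<\frac25<\frac12$.

The second example of \cite{LM03} has
\[
   A=\tfrac1{\sqrt2}(3\cos\theta+\sin\theta-\cos3\theta+\sin3\theta)\;.
\]
For $0<\alpha<\frac12$ there is just one bifurcation, from $(1,0)$ to $(3,1)$ at $\alpha=\frac14$, and it also lies in a valley. In both examples these are the classes that were found numerically.

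Valleys are nevertheless not a general feature. The single shear
\[
   P_1=\big((1-y+y^3)a(z),0,0\big)
\]
has $A=\sqrt2\cos\theta-\frac12\sin4\theta$. At $\alpha_0=\frac13$ the class changes from $(4,1)$ to $(1,0)$. Both $\frac14$ and $\frac01$ lie below $\frac13$, so the limiting flux $\cF$ decreases strictly through this bifurcation.

\subsection{Beyond the threshold}

For \Eq{eq:pert1} we have $\kappa_*(\frac14)=\pi^2/4$. We now show that this value cannot be lowered.

\begin{thm}\label{thm:second}
Take the perturbation \Eq{eq:pert1} with $\tau=\pi/2$, and fix $0<\kappa<\pi^2/4$. For small $h$ and $e^{-\kappa/h}\le\veps\le h^{18}$, the primary intersections are transversal and form exactly two curves of class $(4,1)$. Moreover
\[
   \Flux=\frac{\veps^2}{960}\,(1+O(h))\;.
\]
\end{thm}

\begin{proof}
We use \Lem{lem:orders} to estimate $\Theta$ and $\partial_\theta\Theta$. The term $\veps M$ is exponentially small relative to $\veps^2$. The terms with $j\ge3$ sum to $O(\veps^3h^{-18})=O(\veps^2)$. In $\Theta^{(2)}$, every nonconstant harmonic is exponentially small except for $\pm(4,1)$, for which $\omega=0$. We will prove that
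\begin{equation}\label{eq:claim}
   \Theta^{(2)}_{4,1}=-\frac{i}{3840\,h}+O(1)\;.
\end{equation}
Given this, \Eq{eq:mean} shows that $\Theta=\frac{\veps^2}{1920h}(\sin4\theta+R)$ with $R$ and $\partial_\theta R$ of order $h$. The theorem then follows from \Lem{lem:harmonic}.

Expand each graph as $I=\veps I_1+\veps^2I_2+\cdots$, and write $\Delta=\veps M+\veps^2\Delta_2+\cdots$. By \Eq{eq:factor}, $\Theta^{(2)}-\Delta_2$ is a combination of $M$ and $\nabla M$ with coefficients bounded by powers of $1/h$. It is thus exponentially small, and we need only compute $\Delta_2$.

At first order both graphs solve $I_1-I_1\circ T^{-1}=GA$. The harmonics of $A$ are nonresonant, so there is a trigonometric polynomial $U$ with $U(\theta)-U(\theta-\tau)=A(\theta)$. Its coefficients are $U_m=A_m/(1-(-i)^m)$. On the real line $G$ and its derivatives are $O(E^2)$. Summing \Eq{eq:first} by parts twice therefore gives
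\begin{equation}\label{eq:I1}
   I_1=G(t)U(\theta)+O(hE^2)\;,
\end{equation}
together with first derivatives, for each graph on its own half-line.

At second order we follow a graph through the two factors of $f_\veps$. The map $f_0$ sends $(t,I)$ to
\[
   \big(t+h+e_1I+O(I^2),\ I-\tfrac12e_1'I^2+O(I^3)\big)\;,\qquad e_1=-4\pi^2\cosh t\cosh(t+h)\;.
\]
Here $e_1$ comes from the proof of \Pro{pro:admissible}, and the second component is forced by volume preservation. So $f_0$ translates the graph by $T$ and adds $-\frac12\partial_t(e_1I_1^2)$ to $I_2$.

The map $P_\veps$ preserves $t$, and acts by
\[
   r\mapsto r+\veps a\tilde A+\veps^2a^2Z+O(\veps^3)\;,\qquad \theta\mapsto\theta+\veps aB+O(\veps^2)\;,
\]
where
\begin{gather*}
   \tilde A=x(1+y+y^2)\;,\qquad B=\frac{x^2-y-y^3}{2r}\;,\\
   Z=\tfrac12(1+y^2)^2+\tfrac12x^2+y+y^3\;.
\end{gather*}
From here on we evaluate these at $r=1$. There $\tilde A=A$, and $\partial_r\tilde A=-B'$ by incompressibility. The map $P_\veps$ adds
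\[
   aGZ-aB'\,(I_1\circ T^{-1})-aB\,\partial_\theta I_1
\]
to $I_2$. Inserting \Eq{eq:I1}, we find for both graphs that $I_2-I_2\circ T^{-1}=\Xi+O(hE^2)$, where
\[
   \Xi=\tfrac12\partial_t(a^2)\,U(\theta-\tau)^2+aG\,W(\theta)\;,\qquad W=Z-B'(U-A)-BU'\;,
\]
and $a$ stands for $a(\zeta(t))$. Each $I_2$ vanishes at the end where its graph meets its circle. Hence $\Delta_2=\sum_{k\in\Z}\Xi\circ T^k+O(1)$.

The first term of $\Xi$ has zero integral in $t$, while $\int aG\,dt=\int_{-1/4}^{1/4}a^2\,dz=\frac1{960}$. As in \Eq{eq:Mmn}, we conclude that $\Theta^{(2)}_{4,1}=W_4/(960h)+O(1)$. The Fourier coefficients that we need are $Z_4=\frac18$ and
\begin{gather*}
   (A_1,A_2,A_3)=\Big(\frac3{2\sqrt2},\,-\frac i2,\,-\frac1{2\sqrt2}\Big)\;,\qquad
   (B_1,B_2,B_3)=\Big(\frac{5i}{4\sqrt2},\,\frac14,\,-\frac i{4\sqrt2}\Big)\;,\\
   (U_1,U_2,U_3)=\Big(\frac{1-i}2A_1,\,\frac12A_2,\,\frac{1+i}2A_3\Big)\;.
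\end{gather*}
They give
\[
   W_4=Z_4-i\sum_{j+k=4}B_j(4U_k-jA_k)=\frac18-i(1+2i)(B_1A_3-B_3A_1)=-\frac i4\;,
\]
which proves \Eq{eq:claim}.
\end{proof}

At this rotation number the Melnikov function has class $(1,0)$ and predicts a flux of order $\veps e^{-\pi^2/4h}$, up to powers of $h$. Past the threshold both predictions are wrong, at the very place where the first-order theory puts a valley.

\section{Conclusion}

For admissible volume-preserving maps, the true splitting is an invariant function, and the Melnikov function approximates each of its harmonics with an exponentially weighted error, uniformly in the rotation. In three dimensions the largest harmonic fixes both the homology of the heteroclinic curves and the volume of the lobes. In the polynomial model a bifurcation is an exchange between two harmonics, and it produces a valley only when one of them grows with the rotation number while the other decays.

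We have assumed that the perturbation vanishes on the tori, and we have not tried to optimize the powers of $h$ in the examples. The sharpness of $\kappa_*$ has been proved at only one rotation number. \Lem{lem:orders} suggests that, as $\kappa$ decreases, a polynomial perturbation develops a region of class $(m,n)$ around every rational $n/m$. To prove this one would have to show that the leading resonant coefficients do not vanish at any order.

\end{document}
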